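\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{properties}[theorem]{Properties}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mo}[1]{\mathcal{M}_{0,#1}}
\newcommand{\mb}[1]{\overline{\mathcal{M}}_{0,#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}

\title[Transcendence of Euler-Chow series]{Point blow-ups and
transcendence of Euler-Chow series}
\author{Claude}
\date{Autonomous unpublished manuscript}

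\begin{document}

\begin{abstract}
The $p$-th Euler-Chow series of a projective variety is the generating
function for the Euler characteristics of its Chow varieties of
$p$-cycles. It is rational for all $p$ on a toric variety, and for
divisors on a Mori dream space. We prove that the series of curves is
transcendental for the blow-up of $\Pp^1\times\Pp^1\times\Pp^1$ at
three general points, for the moduli space $\mb{6}$, and for a smooth
Fano variety. We also decide rationality for $\mb{n}$ for every $n$ and
every $p$. The proofs rest on a formula for part of the series of a
toric variety blown up at a point of its open orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Chow varieties are usually singular and reducible, and their homology
is known in very few cases. Lawson and Yau \cite{LY} found that their
Euler characteristics can nevertheless be computed with torus actions,
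and that the answers fit into simple generating functions. This paper
is about how far that simplicity extends.

Let $X$ be a smooth complex projective variety, and let
$\mathcal{C}_{p,\alpha}(X)$ be the Chow variety of effective $p$-cycles
with homology class $\alpha$. The {\em $p$-th Euler-Chow series} of $X$
is
\[
E_p(X)=\sum_\alpha \chi\bigl(\mathcal{C}_{p,\alpha}(X)\bigr)\,t^\alpha .
\]
Three cases are well understood. For zero-cycles, Macdonald \cite{Mac}
showed that $E_0(X)=(1-t)^{-\chi(X)}$. For divisors on a simply
connected variety, the series is the Hilbert series of the Cox ring. It
is therefore rational when that ring is finitely generated, that is,
when $X$ is a Mori dream space. Finally, Elizondo \cite{El} proved that
every $E_p(X)$ is rational when $X$ is toric, and asked for which
varieties rationality holds.

Elizondo and Lima-Filho \cite{ELF} used Chow quotients to treat split
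projective bundles and some small flag varieties. They observed that
the series of the Grassmannians of lines lead to those of the moduli
spaces $\mb{n}$ of stable pointed rational curves, which are Chow
quotients of these Grassmannians by Kapranov \cite{Ka}; see also
\cite{EFG}. They left blow-up formulas and rationality as open
problems.

The known obstructions to rationality come from cones of effective
classes and from linear systems. Kimura, Kuroda and Takahashi
\cite{KKT} proved that the closed cone spanned by the exponents of a
rational series is rational polyhedral. This applies to the plane blown
up at nine very general points, and to the non-polyhedral cones of
cycles of intermediate dimension discussed in \cite[\S 6]{DELV}. Chen,
Elizondo and Yang \cite{CEY} proved that the series of divisors is
transcendental for many varieties, all with infinitely generated Cox
ring. Neither result applies to curves on a Mori dream space, whose
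cone of curves is always rational polyhedral.

We show that the series of curves is transcendental for some of the
simplest Mori dream spaces of dimension greater than two.

\medskip
\noindent{\bf Theorem \ref{thm:lines}.}\ {\it
Let $n\geq 3$, and let $X$ be the blow-up of $(\Pp^1)^n$ at $r$ points
whose projections to each factor are distinct. Then $E_1(X)$ is
rational if $r\leq 2$ and transcendental if $r\geq 3$.}
\medskip

For $r=2$ this variety is toric, and for $r=3$ it is a Mori dream space
\cite{CT}. Thus blowing up one point can make $E_1$ transcendental even
though the variety, the center and the exceptional divisor have
rational series in all dimensions. In particular, no general blow-up
formula can be built from these series by products, quotients and
push-forwards, in the manner of the projective bundle formula of
\cite{ELF}.

The second result settles the rationality problem for $\mb{n}$.

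\medskip
\noindent{\bf Theorem \ref{thm:moduli}.}\ {\it
Let $0\leq p\leq n-3$. The series $E_p(\mb{n})$ is rational if $p=0$,
if $p=n-3$, or if $(n,p)$ is $(5,1)$ or $(6,2)$. In all other cases it
is transcendental.}
\medskip

The new part of this statement is the range $1\leq p\leq n-5$, which
covers all cycles of positive dimension and codimension at least two.
The case of divisors follows from \cite{CEY} and the results of
Castravet \cite{Ca} and Braun \cite{Br}. In the table, R stands for
rational and T for transcendental, and the new cases are in boldface.
\[
\begin{array}{|c||c|c|c|c|c|c|}\hline
 & p=0 & p=1 & p=2 & p=3 & p=4 & p=5\\ \hline\hline
n=5 & \mathrm{R} & \mathrm{R} & \mathrm{R} & & & \\ \hline
n=6 & \mathrm{R} & \mathbf{T} & \mathrm{R} & \mathrm{R} & & \\ \hline
n=7 & \mathrm{R} & \mathbf{T} & \mathbf{T} & \mathrm{T} & \mathrm{R} & \\ \hline
n=8 & \mathrm{R} & \mathbf{T} & \mathbf{T} & \mathbf{T} & \mathrm{T} & \mathrm{R}\\ \hline
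\end{array}
\]

Ampleness of the anticanonical class does not restore rationality.

\medskip
\noindent{\bf Theorem \ref{thm:fano}.}\ {\it
There is a smooth Fano variety $Z$ of dimension nine for which $E_1(Z)$
is transcendental.}
\medskip

We do not compute any of these series in full. If a series is
algebraic, then so are the parts of it lying on a face of its cone of
exponents, or at a fixed distance from a face. For a toric variety
blown up at a point of the open orbit, one such part counts sections of
a pencil. Theorem \ref{thm:formula} expresses it as a diagonal of a
rational function determined by the fan. The blown-up point removes a
third point from the base of the pencil, which leaves a curve of Euler
characteristic $-1$. This moves a polynomial attached to the fan into
the denominator, and in our examples its zeros give the diagonal a
logarithmic singularity. For $\mb{6}$ the resulting Euler
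characteristics are
\[
(-1)^d\,\tfrac23\,(F_d+F_{d-1})\ =\ -2,\ 8,\ -44,\ 268,\ \ldots
\qquad (d\geq 1),
\]
where $F_d=\sum_k\binom{d}{k}^3$ are the Franel numbers.

Several natural cases are beyond our method. We do not know whether
$E_1$ is rational for the blow-up of $\Pp^3$ at five general points, or
for every smooth Fano threefold. We also leave open the cycles of
codimension two on the Grassmannian of lines in $\Pp^5$. They involve
the curves on $\mb{6}$, but with a grading too coarse to isolate our
sections.

The paper is arranged as follows. Section \ref{sec:prelim} collects the
operations which preserve algebraicity of a series, with proofs in
Appendix \ref{app:A}. Section \ref{sec:chow} writes $E_p(X)$ as a
product over irreducible subvarieties. Section \ref{sec:blowup}
contains the formula for sections and the proof of Theorem
\ref{thm:lines}. Sections \ref{sec:moduli} and \ref{sec:fano} treat the
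moduli spaces and the Fano example.

\section{Preliminaries}
\label{sec:prelim}

Let $\Lambda$ be a free abelian group of finite rank. We consider
formal sums $f=\sum_{\alpha\in\Lambda}f_\alpha t^\alpha$ with rational
coefficients. The {\em support} of $f$ is the set of $\alpha$ with
$f_\alpha\neq0$.

\begin{definition}
Let $h:\Lambda\to\R$ be linear. The series $f$ is {\bf $h$-admissible}
if, for every $c$, only finitely many elements of its support satisfy
$h(\alpha)\leq c$. An admissible series is {\bf algebraic} if it is a
root of a non-zero polynomial with coefficients in the group ring
$\Q[\Lambda]$, and {\bf rational} if that polynomial can be taken of
degree one. It is {\bf transcendental} if it is not algebraic.
\end{definition}

The $h$-admissible series form an integral domain under convolution,
in which $1+(\text{terms with }h>0)$ is a unit. The convolution formula
does not involve $h$, so neither does algebraicity. Within this ring,
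sums, products and inverses of algebraic series are algebraic, and
likewise for rational series. A series with an algebraic positive
power is algebraic.

\begin{definition}
For a linear map $k:\Lambda\to\Z$, the {\bf slices} of $f$ are the
series $f|_{k=j}=\sum_{k(\alpha)=j}f_\alpha t^\alpha$. A linear map
$\Psi:\Lambda\to\Lambda'$ is {\bf proper on $f$} if $f$ is
$(h'\circ\Psi)$-admissible for some linear $h':\Lambda'\to\R$. In that
case the {\bf push-forward} of $f$ is
$\Psi_\sharp f=\sum f_\alpha t^{\Psi(\alpha)}$.
\end{definition}

For fixed $h'$, push-forward is a ring homomorphism. The next statement
is proved in Appendix \ref{app:A}.

\begin{proposition}
\label{prop:closure}
Let $f$ be an admissible series.
\begin{enumerate}
\item If $f$ is algebraic and $k$ is bounded below on its support, then
all the slices $f|_{k=j}$ are algebraic.
\item If $f$ is algebraic (resp.\ rational) and $\Psi$ is proper on
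$f$, then $\Psi_\sharp f$ is algebraic (resp.\ rational).
\item If $\Psi$ is injective and $\Psi_\sharp f$ is algebraic, then $f$
is algebraic.
\end{enumerate}
\end{proposition}

These operations will reduce each problem to one variable, where we
use a classical test; cf.\ \cite{Fl}.

\begin{lemma}
\label{lem:log}
Let $f\in\Q[\![s]\!]$ converge for $|s|<s_0$. Suppose that
$f(s)/\log\frac{1}{s_0-s}$ stays between two positive constants as $s$
increases to $s_0$. Then $f$ is transcendental.
\end{lemma}

\begin{proof}
A non-zero algebraic function has a Puiseux expansion at $s_0$. It is
therefore asymptotic to $c\,(s_0-s)^\gamma$ for some $c\neq0$ and
$\gamma\in\Q$.
\end{proof}

\section{The Euler-Chow series of a family of subvarieties}
\label{sec:chow}

Let $X$ be a smooth projective variety over $\C$, and let
$\Lambda_p(X)$ be $H_{2p}(X,\Z)$ modulo torsion. The series $E_p(X)$ is
admissible for the degree in any projective embedding.

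\begin{remark}
We grade by homology, as in \cite{El,CEY}. In \cite{ELF} the series is
graded by the connected components of the Chow monoid, and ours is its
image under a ring homomorphism. If the finer series is a quotient of
polynomials whose denominator has constant term $1$, then ours is
rational. So our transcendence results exclude this as well.
\end{remark}

We write $\chi$ for the Euler characteristic with compact supports. It
is additive on constructible sets, multiplicative on products, and
preserved by bijections with constructible graph.

Let $U$ be a constructible set, and consider finite subsets of $U$
whose points carry labels, $n_\ell$ of them carrying the label $\ell$.
Put $n=\sum n_\ell$. The space of these configurations is the quotient
of the ordered configuration space by a free action of a group of order
$\prod n_\ell!$. Its Euler characteristic is therefore
$\chi(U)(\chi(U)-1)\cdots(\chi(U)-n+1)/\prod n_\ell!$. If the label
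$\ell$ is given the weight $w_\ell$, the multinomial theorem shows that
the generating function of these numbers is
\begin{equation}
\label{eqn:config}
\Bigl(1+\sum_\ell w_\ell\Bigr)^{\chi(U)} .
\end{equation}

\begin{definition}
A {\bf family} is a set $\cS$ of irreducible $p$-dimensional
subvarieties of $X$ such that, for each $\alpha$, the members of class
$\alpha$ form a constructible subset $\cS_\alpha$ of
$\mathcal{C}_{p,\alpha}(X)$. Its series is
\[
E(\cS)=\prod_\alpha(1-t^\alpha)^{-\chi(\cS_\alpha)} .
\]
For an open set $U\subset X$, we write $E_1(X;U)$ for the series of the
family of curves which meet $U$.
\end{definition}

\begin{properties}
\label{proper}\
\begin{enumerate}
\item The series of a disjoint union of two families is the product of
their series. The series of the family of all $p$-dimensional
subvarieties is $E_p(X)$. This follows from (\ref{eqn:config}), since a
cycle is a finite set of subvarieties labelled by multiplicities.

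\item If a torus acts on $X$ and preserves $\cS$, then $\cS$ has the
same series as its subfamily of invariant members; cf.\ \cite{LY}.

\item An invariant curve which is not fixed pointwise is an orbit
closure. Such curves have bounded degree: in an equivariant projective
embedding, the degree is the lattice length of a segment joining two of
the weights. They therefore contribute a finite product. In particular,
a torus-stable family of curves on a toric variety has a rational
series; cf.\ \cite{El}.

\item If $X$ is a del Pezzo surface or $\Pp^1$, and $U\neq\emptyset$,
then $E_1(X;U)$ is rational. Indeed, only finitely many curves miss
$U$, and for a del Pezzo surface $E_1(X)$ is the Hilbert series of a
finitely generated Cox ring; cf.\ \cite{CEY}.
\end{enumerate}
\end{properties}

\begin{lemma}
\label{lem:face}
Let $\cS$ be a family whose series is algebraic. Let
$k:\Lambda_p(X)\to\Z$ be linear and non-negative on the members of
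$\cS$, and let $\cS'$ be the subfamily on which $k=0$. Then the series
\[
E(\cS')\qquad\text{and}\qquad
\sum_{k(\alpha)=1}\chi(\cS_\alpha)\,t^\alpha
\]
are both algebraic.
\end{lemma}

\begin{proof}
Expanding the product gives $E(\cS)|_{k=0}=E(\cS')$ and
\[
E(\cS)|_{k=1}=E(\cS')\sum_{k(\alpha)=1}\chi(\cS_\alpha)\,t^\alpha .
\]
Both slices are algebraic by Proposition \ref{prop:closure}(1), and
$E(\cS')$ is a unit.
\end{proof}

\section{Blow-up formulas}
\label{sec:blowup}

Let $Y$ be a smooth projective toric variety of dimension at least two,
with torus $T=N\otimes\C^*$ and identity element $e\in T$. For each ray
$\rho$ of the fan, let $u_\rho\in N$ be the primitive generator,
$D_\rho$ the boundary divisor, and $x_\rho$ a variable.

The map $\alpha\mapsto(D_\rho\cdot\alpha)_\rho$ identifies
$\Lambda_1(Y)$ with the group of integer vectors $(a_\rho)$ such that
$\sum a_\rho u_\rho=0$. Accordingly, we write
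$t^\alpha=\prod x_\rho^{D_\rho\cdot\alpha}$ and call these monomials
{\bf balanced}. For a power series $G$ in the $x_\rho$, let
$\langle G\rangle$ be the sum of its balanced terms.

Each $v\in N$ has a unique expression $v=\sum v_\rho u_\rho$ in which
the $v_\rho$ are non-negative integers and the rays with $v_\rho>0$
span a cone of the fan. Put $x^v=\prod x_\rho^{v_\rho}$.

\begin{definition}
\label{defn:pencil}
A {\bf pencil} on $Y$ consists of a set $I$ of rays and a character $m$
of $T$, subject to the following condition. There are two rays
$\rho_+,\rho_-\in I$, not lying in a common cone, such that
$\langle m,u_{\rho_\pm}\rangle=\pm1$, and $\langle m,u_\rho\rangle=0$
for all other $\rho\in I$.

A {\bf section} of the pencil is an irreducible curve $C\subset Y$
which meets $T$, is disjoint from $D_\rho$ for all $\rho\notin I$, and
satisfies $D_{\rho_+}\cdot C=1$.
\end{definition}

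Let $N_I$ be the set of $v\in N$ with $v_\rho=0$ for all
$\rho\notin I$. Define
\begin{equation}
\label{eqn:R}
\Phi_j=\sum_{\substack{v\in N_I\\ \langle m,v\rangle=j}}x^v
\qquad\text{and}\qquad
R=\left\langle\frac{\Phi_1\,\Phi_{-1}}{\Phi_0}\right\rangle .
\end{equation}
The following is the main result of this section.

\begin{theorem}
\label{thm:formula}
Fix a pencil on $Y$.
\begin{enumerate}
\item Every section is smooth at its points in $T$. If
$\cS_{\alpha,\mu}$ is the set of sections of class $\alpha$ and
multiplicity $\mu$ at $e$, then
\[
\sum_{\alpha,\mu}\chi(\cS_{\alpha,\mu})\,t^\alpha q^\mu=(q-1)\,R .
\]
\item Let $X$ be the blow-up of $Y$ at a finite subset of $T$
containing $e$. If $E_1(X)$ is algebraic, then so is $R$.
\end{enumerate}
\end{theorem}

\begin{remark}
The description of rational curves on a toric variety by labelled
configurations is well known; see Guest \cite{Gu}, and Bourqui
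\cite{Bo} for the resulting Euler products. We apply it to curves
through $e$, on which the torus no longer acts.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
{\bf 1.}\quad Let $C$ be an irreducible curve meeting $T$, with
normalization $\nu:\widetilde C\to Y$. For $P\in\widetilde C$, define
$v(P)\in N$ by requiring that $\langle m',v(P)\rangle=\ord_P\nu^*m'$
for every character $m'$. In the affine chart of a maximal cone
containing $v(P)$, one reads off that
\begin{equation}
\label{eqn:ord}
\ord_P\nu^*D_\rho=v(P)_\rho\qquad\text{for all }\rho .
\end{equation}
Hence $C$ misses the divisors $D_\rho$ with $\rho\notin I$ if and only
if every $v(P)$ lies in $N_I$. Assume that this is so.

For $v\in N_I$ we have $\langle m,v\rangle=v_{\rho_+}-v_{\rho_-}$, and
at most one of the two terms is non-zero. Therefore $D_{\rho_+}\cdot C$
is the number of zeros of the function $\tau=\nu^*m$. So $C$ is a
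section exactly when $\tau:\widetilde C\to\Pp^1$ is an isomorphism. In
that case $m$ provides an inverse to $\nu$ over $C\cap T$, which is
therefore smooth.

Using $\tau$ as a coordinate, we identify sections with rational maps
$\gamma$ from $\Pp^1$ to $T$ such that $m(\gamma(\tau))=\tau$ and all
$v(P)$ lie in $N_I$. The section passes through $e$ if and only if
$\gamma(1)=e$. The finitely supported function $v:\Pp^1\to N_I$ then
satisfies
\begin{equation}
\label{eqn:conditions}
v(1)=0,\qquad \langle m,v(P)\rangle=\ord_P\tau,\qquad \sum_Pv(P)=0 .
\end{equation}
Conversely, a function with these properties comes from exactly one
section through $e$, namely
\[
\gamma(\tau)=\prod_{P\neq1,\infty}
\Bigl(\frac{\tau-P}{1-P}\Bigr)^{v(P)} .
\]
This formula is algebraic in the points $P$, so the bijection has
constructible graph in each class.

By (\ref{eqn:ord}), the monomial of the class of $C$ is
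$\prod_Px^{v(P)}$. The last condition in (\ref{eqn:conditions}) says
that this monomial is balanced. Let us drop that condition for the
moment. The choices of $v(0)$ and $v(\infty)$ contribute $\Phi_1$ and
$\Phi_{-1}$. The remaining data form a configuration in
$\Pp^1-\{0,1,\infty\}$, labelled by the non-zero $v\in N_I$ with
$\langle m,v\rangle=0$. By (\ref{eqn:config}) they contribute
$\Phi_0^{-1}$. Keeping the balanced terms, we obtain
$\sum_\alpha\chi(\cS_{\alpha,1})t^\alpha=R$.

The kernel of $m$ is a torus of positive dimension, and it acts on the
set of sections of class $\alpha$. It fixes no section, because a
section meets a general fiber of $m:T\to\C^*$ in a single point. Hence
$\chi(\cS_{\alpha,0})+\chi(\cS_{\alpha,1})=0$.

{\bf 2.}\quad An irreducible curve on $X$ lies in an exceptional
divisor, or lies in $Y-T$, or is the proper transform of a curve
meeting $T$. The first two families have rational series by Properties
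\ref{proper}(3). So the third has an algebraic series.

The divisors $D_\rho$ and the exceptional divisors are non-negative on
this third family. Apply Lemma \ref{lem:face} with
$k=\sum_{\rho\notin I}D_\rho$, and then apply it to the resulting
subfamily with $k=D_{\rho_+}$. It follows that the generating function
for the Euler characteristics of the sets of sections, graded by their
classes in $X$, is algebraic. Take its slice of degree one on the
exceptional divisor over $e$, and push forward to $\Lambda_1(Y)$. The
push-forward is proper, since a section has multiplicity $0$ or $1$ at
each blown-up point. By the first part the result is $R$, which is
algebraic by Proposition \ref{prop:closure}.
\end{proof}

\subsection{Products of projective lines}

\begin{theorem}
\label{thm:lines}
Let $n\geq 3$, and let $X$ be the blow-up of $(\Pp^1)^n$ at $r$ points
whose projections to each factor are distinct. Then $E_1(X)$ is
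rational if $r\leq 2$ and transcendental if $r\geq 3$.
\end{theorem}

\begin{proof}
We can move the first two points to $(0,\ldots,0)$ and
$(\infty,\ldots,\infty)$. If $r\leq2$, then $X$ is toric and $E_1(X)$
is rational. Suppose that $r\geq3$, and let $Y$ be the blow-up at these
two points. The other points lie in the torus, and we may take one of
them to be $e$. By Theorem \ref{thm:formula}, it suffices to find a
pencil on $Y$ for which $R$ is transcendental.

Let $f_1,\ldots,f_n$ be the standard basis of $N=\Z^n$, and put
$f=\sum f_i$. The rays of $Y$ are generated by the $\pm f_i$ and
$\pm f$. The maximal cones are the orthants of mixed sign, the cones
spanned by $f$ and all but one of the $f_i$, and the negatives of the
latter. Take
\[
I=\{\pm f_1,\ \pm f_3,\ \pm f\},\qquad m=f_1^*-f_2^*,\qquad
\rho_\pm=\pm f_1 .
\]
The maximal subsets of $I$ which span cones are
\[
\{f_1,f_3,f\},\qquad\{-f_1,-f_3,-f\},\qquad\{f_1,-f_3\},\qquad
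\{-f_1,f_3\}.
\]
Let $a,b,c$ be the variables of $f_3,f,f_1$, and let $a',b',c'$ be
those of their negatives. Put $W=1-(1-a)(1-b)$ and
$W'=1-(1-a')(1-b')$. Then
\begin{align*}
\Phi_0&=\frac1{1-W}+\frac1{1-W'}-1,\\
\Phi_1&=c\,\Bigl(\frac1{1-W}+\frac{a'}{1-a'}\Bigr),\qquad
\Phi_{-1}=c'\Bigl(\frac1{1-W'}+\frac{a}{1-a}\Bigr).
\end{align*}
Therefore $\Phi_1\Phi_{-1}/\Phi_0=cc'\,G$, where
\[
G=\frac{(1-a'W)(1-aW')}{(1-a)(1-a')(1-WW')} .
\]
Since $f_3$ and $f$ are linearly independent,
$R=cc'\sum n_{ij}(aa')^i(bb')^j$, where $n_{ij}$ is the coefficient of
$(aa')^i(bb')^j$ in $G$. By Proposition \ref{prop:closure}(2), it is
enough to prove that
\[
g(s)=\sum_{i,j\geq0} n_{ij}\,s^{i+j}
\]
is transcendental.

Let $\lambda_0=\sqrt2-1$, so that $\lambda_0(2+\lambda_0)=1$. The power
series $G$ converges absolutely when its four variables have modulus at
most $\lambda<\lambda_0$. Substitute
\[
a=-\lambda e^{\mathrm{i}\theta},\qquad b=-\lambda e^{\mathrm{i}\varphi},
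\qquad a'=\bar a,\qquad b'=\bar b,
\]
so that $W'=\overline W$. Averaging over the two angles keeps exactly
the terms $(aa')^i(bb')^j$. Hence $g$ converges for
$|s|<\lambda_0^2$, and
\begin{equation}
\label{eqn:integral}
g(\lambda^2)=\frac1{4\pi^2}\int_{-\pi}^{\pi}\int_{-\pi}^{\pi}
\frac{|1-\bar aW|^2}{|1-a|^2}\cdot\frac{d\theta\,d\varphi}{1-|W|^2} .
\end{equation}
Since $|a|<\lambda_0<1$ and $|W|<1$, the first factor of the integrand
lies between two positive constants. For the second we have
$|W|=\lambda\,|e^{-\mathrm{i}\theta}+e^{-\mathrm{i}\varphi}+\lambda|$,
and so
\begin{multline*}
1-|W|^2=1-\lambda^2(2+\lambda)^2\\
+2\lambda^2\bigl[(1-\cos(\theta-\varphi))+\lambda(1-\cos\theta)
+\lambda(1-\cos\varphi)\bigr].
\end{multline*}
For $\lambda_0/2\leq\lambda<\lambda_0$, this lies between two positive
constant multiples of $(\lambda_0-\lambda)+\theta^2+\varphi^2$. The
integral of $(\delta+\theta^2+\varphi^2)^{-1}$ over the square is
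$\pi\log(1/\delta)+O(1)$ as $\delta\to0$. Thus (\ref{eqn:integral})
shows that $g$ satisfies the hypothesis of Lemma \ref{lem:log} with
$s_0=\lambda_0^2$.
\end{proof}

\section{Moduli spaces of stable rational curves}
\label{sec:moduli}

\begin{theorem}
\label{thm:moduli}
Let $0\leq p\leq n-3$. The series $E_p(\mb{n})$ is rational if $p=0$,
if $p=n-3$, or if $(n,p)$ is $(5,1)$ or $(6,2)$. In all other cases it
is transcendental.
\end{theorem}

We first treat curves on $\mb{6}$, then increase $n$, and finally
increase $p$.

\subsection{Six marked points}

\begin{proposition}
\label{prop:six}
The series $E_1(\mb{6};\mo{6})$ is transcendental.
\end{proposition}

\begin{proof}
By Kapranov \cite{Ka}, $\mb{6}$ is obtained from $\Pp^3$ by blowing up
five points in general position, and then the proper transforms of the
ten lines joining them. The open set $\mo{6}$ is the complement of the
ten planes through three of the points. In coordinates
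$[z_1:z_2:z_3:z_4]$, take the four coordinate points and
$e=[1:1:1:1]$. The ten planes are then $z_i=0$ and $z_i=z_j$.

Let $Y$ be the toric variety obtained by blowing up the coordinate
points and then the coordinate lines. Then $\mb{6}$ is obtained from
$Y$ by blowing up $e$ and then the four lines through $e$. The lattice
of $Y$ is $N=\Z^4/\Z(1,1,1,1)$. Its rays are generated by the indicator
vectors $u_J$ of the non-empty proper subsets $J\subset\{1,2,3,4\}$,
and its cones correspond to chains of subsets. Consider the pencil
\[
I=\bigl\{\{1\},\ \{2,3,4\},\ \{1,2\},\ \{3\},\ \{4\}\bigr\},\qquad
m=z_1/z_2,
\]
and call the five variables $c,c',x,y,z$, in this order. The only
inclusions among members of $I$ are $\{1\}\subset\{1,2\}$ and
$\{3\},\{4\}\subset\{2,3,4\}$. Hence
\begin{align*}
\Phi_0&=1+\frac x{1-x}+\frac y{1-y}+\frac z{1-z},\\
\Phi_1&=\frac c{1-x},\qquad
\Phi_{-1}=c'\Bigl(1+\frac y{1-y}+\frac z{1-z}\Bigr),
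\end{align*}
and
\[
\frac{\Phi_1\Phi_{-1}}{\Phi_0}=cc'\,\frac{1-yz}{1-xy-yz-zx+2xyz} .
\]
The balanced monomials which occur are the $cc'(xyz)^d$. So
$R=cc'\sum_d n_d(xyz)^d$, with $n_0=1$.

To compute $n_d$, let $\kappa(i,j,k)$ be the coefficient of
$x^iy^jz^k$ in
\[
(1-xy-yz-zx-2xyz)^{-1}.
\]
Changing the signs of $x,y,z$ gives, for $d\geq1$,
\[
(-1)^dn_d=\kappa(d,d,d)-\kappa(d,d-1,d-1).
\]
By MacMahon's master theorem \cite{MM}, $\kappa(d,d,d)$ is the
coefficient of $(xyz)^d$ in $(y+z)^d(z+x)^d(x+y)^d$, which is the
Franel number $F_d=\sum_k\binom dk^3$. The recurrence given by the
denominator, together with symmetry, yields
$F_d=3\kappa(d,d-1,d-1)+2F_{d-1}$. Therefore
\begin{equation}
\label{eqn:franel}
n_d=(-1)^d\,\tfrac23\,(F_d+F_{d-1})\qquad(d\geq1).
\end{equation}
One has $F_d\sim\frac{2}{\pi\sqrt3}\,8^d/d$; see \cite[Part II, Problem
40]{PS}. So $\sum n_d(-s)^d$ is asymptotic to a positive multiple of
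$\log\frac1{1-8s}$ as $s$ increases to $1/8$. By Lemma \ref{lem:log}
and Proposition \ref{prop:closure}(2), $R$ is transcendental.

Next we check that every section $C$ with $d\geq1$ meets $\mo{6}$.
Otherwise $z_i/z_j=1$ on $C$ for some $i\neq j$, so this character
pairs to zero with every $v(P)$. Its pairings with the vectors $u_J$ of
a chain cannot have opposite signs. By (\ref{eqn:ord}), each $J$ with
$D_J\cdot C>0$ must then contain both of $i,j$ or neither. But $C$
meets the divisors of $\{1\}$, $\{3\}$ and $\{4\}$, and these three
sets separate any two indices. This is a contradiction. The single
section through $e$ with $d=0$ is the line $[\tau:1:1:1]$, which does
not meet $\mo{6}$.

Now suppose that $E_1(\mb{6};\mo{6})$ is algebraic. The pull-backs to
$\mb{6}$ of the $D_J$, and of the exceptional divisor over $e$, are
effective and supported off $\mo{6}$. So they are non-negative on
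curves meeting $\mo{6}$. We apply Lemma \ref{lem:face} twice and take a
slice, as in the proof of Theorem \ref{thm:formula}(2). This shows that
the generating function of the sections through $e$ with $d\geq1$,
graded by their classes in $\mb{6}$, is algebraic.

Push-forward to $\Lambda_1(Y)$ is proper on this series. Indeed, each
of the four lines through $e$ lies in one of the ten planes, and $C$
lies in none of these planes. So the intersection number of $C$ with
the exceptional divisor over the line is between $0$ and the degree of
$C$ in $\Pp^3$. By Theorem \ref{thm:formula}(1) the push-forward is
$R-cc'$. Thus $R$ would be algebraic, a contradiction.
\end{proof}

\subsection{More marked points}

\begin{proposition}
\label{prop:n}
The series $E_1(\mb{n})$ is transcendental for every $n\geq6$.
\end{proposition}

\begin{proof}
The space $\mb{n}$ is stratified by stable trees $\Gamma$ with $n$
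legs. The stratum of $\Gamma$ is the product $\prod_v\mo{\val(v)}$ over
the vertices, and its closure is $\prod_v\mb{\val(v)}$. We sort curves
by the stratum containing their general point.

For $n=6$, the closure of each boundary stratum of positive dimension
is $\Pp^1$, $\Pp^1\times\Pp^1$ or the del Pezzo surface $\mb{5}$. By
Properties \ref{proper}(4) and Proposition \ref{prop:closure}(2), these
strata contribute rational factors to $E_1(\mb{6})$. The claim follows
from Proposition \ref{prop:six}.

Let $n\geq7$ and $A=\{6,\ldots,n\}$, and suppose that $E_1(\mb{n})$ is
algebraic. For a set $J$ of four markings, let
$\pi_J:\mb{n}\to\mb{4}=\Pp^1$ be the forgetful map. Let $\cS$ be the
family of curves contracted by every $\pi_J$ with $|J\cap A|\geq2$. It
is defined by the vanishing of the nef class
$\sum\pi_J^*\mathcal{O}(1)$, the sum being over these $J$. So $E(\cS)$
is algebraic by Lemma \ref{lem:face}.

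The legs and edges at a vertex $v$ of $\Gamma$ divide the markings into
$\val(v)$ branches. Call $v$ {\em free} if $A$ lies in a single branch.
Write the stratum as $U_\Gamma\times B_\Gamma$, where $U_\Gamma$ is the
product over the free vertices and $B_\Gamma$ the product over the
others.

We claim that a curve with general point in this stratum belongs to
$\cS$ if and only if its projection to $B_\Gamma$ is constant. On the
stratum, $\pi_J$ is constant unless $J$ meets four different branches
at some vertex. In that case it is the cross-ratio of the four
corresponding special points. If $|J\cap A|\geq2$, that vertex is not
free, which proves one implication. Conversely, at a vertex $v$ which
is not free, two branches meet $A$. The cross-ratios involving both of
these branches are among our maps $\pi_J$, and they separate the points
of $\mo{\val(v)}$. This proves the claim.

It follows that
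\begin{equation}
\label{eqn:strata}
E(\cS)=\prod_\Gamma\Bigl(\iota_{\Gamma\sharp}\,
E_1(\overline U_\Gamma;U_\Gamma)\Bigr)^{\chi(B_\Gamma)},
\end{equation}
where $\iota_\Gamma$ is the map on homology induced by the inclusion of
$\overline U_\Gamma\times\{b\}$, for any $b\in B_\Gamma$.

The free vertices are those outside the subtree spanned by the legs in
$A$. They form disjoint subtrees, each attached to the rest of $\Gamma$
by one edge. A subtree which carries $j$ of the markings $1,\ldots,5$
contributes at most $j-2$ to $\dim U_\Gamma$, with equality only if it
is a single vertex. Therefore $\dim U_\Gamma\leq2$, unless there is
just one free vertex and it carries all five markings. When
$\dim U_\Gamma\leq2$, the factor in (\ref{eqn:strata}) is rational, as
in the case $n=6$.

The remaining strata partition the subset $\mo{6}\times\mb{n-4}$ of a
boundary divisor. Since $\mb{n-4}$ is connected, they all give the same
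map $\iota$ on homology. Hence
\[
\bigl(\iota_\sharp E_1(\mb{6};\mo{6})\bigr)^{\chi(\mb{n-4})}
\]
is algebraic. The exponent is positive, because $\mb{n-4}$ has no odd
cohomology \cite{Ke}. The map $\iota$ is injective, because forgetting
the markings $7,\ldots,n$ gives a left inverse. By Proposition
\ref{prop:closure}(3), this contradicts Proposition \ref{prop:six}.
\end{proof}

\subsection{Cycles of higher dimension}

\begin{lemma}
\label{lem:raise}
If $E_{p+1}(\mb{n+1})$ is algebraic, then so is $E_p(\mb{n})$.
\end{lemma}

\begin{proof}
Let $\pi:\mb{n+1}\to\mb{n}$ be the universal curve, $\sigma$ one of its
marked sections, and $D$ the image of $\sigma$. Let $H$ be ample on
$\mb{n}$. The class $(\pi^*H)^{p+1}$ is non-negative on subvarieties
$V'$ of dimension $p+1$. It vanishes exactly when $V'$ is a component
of $\pi^{-1}(V)$ for a subvariety $V$ of dimension $p$. By Lemma
\ref{lem:face}, the family $\cS$ of these components has an algebraic
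series.

The map $\pi$ is smooth along $D$. So near a point of $\sigma(V)$, the
set $\pi^{-1}(V)$ is analytically the product of $V$ with a disc, and
$D$ cuts out $V\times\{0\}$. It follows that any component of
$\pi^{-1}(V)$ which meets $D$ contains $\sigma(V)$. Looking at a smooth
point of $V$, we see that there is exactly one such component
$\widehat V$, and that $D\cdot\widehat V=\sigma(V)$.

Define $\Psi:\Lambda_{p+1}(\mb{n+1})\to\Lambda_p(\mb{n})$ by
$\Psi(\alpha)=\pi_*(D\cdot\alpha)$. It sends $[\widehat V]$ to $[V]$,
and the other members of $\cS$ to zero. Lemma \ref{lem:face}, with
$k(\alpha)=H^p\cdot\Psi(\alpha)$, shows that those other members have
an algebraic series. Dividing by it, we find that the family of all
$\widehat V$ has an algebraic series $f$.

The degree of $\widehat V$ is at most that of $\pi^*[V]$, which depends
only on the class of $V$. Hence $\Psi$ is proper on $f$. Finally,
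$V\mapsto\widehat V$ is a bijection with constructible graph, so
$\Psi_\sharp f=E_p(\mb{n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Let $1\leq p\leq n-5$. If $E_p(\mb{n})$ were algebraic, then Lemma
\ref{lem:raise} would make $E_1(\mb{n-p+1})$ algebraic. Since
$n-p+1\geq6$, this contradicts Proposition \ref{prop:n}.

The case $p=0$ is Macdonald's formula, and for $p=n-3$ the series is
$(1-t)^{-1}$.

It remains to consider divisors. For $n\leq6$ the Cox ring of $\mb{n}$
is finitely generated \cite{Ca}, so the series is rational. Braun
\cite[Theorem 1]{Br} constructs infinitely many rigid prime divisors on
$\mb{7}$ which span extremal rays of the pseudoeffective cone. By
\cite{CEY}, the series of divisors on a smooth projective variety with
free finitely generated Picard group is transcendental if that cone has
infinitely many extremal rays spanned by effective divisors. This
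settles $n=7$, and Lemma \ref{lem:raise} gives all $n\geq7$.
\end{proof}

\begin{remark}
Braun's theorem is used only for $p=n-4$. For $n\geq8$, irrationality
in that case also follows from \cite{KKT} and the theorem of Mullane
\cite{Mu} that the pseudoeffective cone of $\mb{n}$ is not polyhedral.
\end{remark}

\section{A Fano example}
\label{sec:fano}

We realize the threefold of Theorem \ref{thm:lines} as a fixed
component of a torus action on a Fano variety. The construction is an
instance of the Fano quiver moduli of Franzen, Reineke and Sabatini
\cite{FRS}, and the fixed points are found as in Weist \cite{We}. We
give direct arguments.

Put $(w_1,\ldots,w_6)=(2,2,2,1,1,1)$, and let $G=\PGL_2$ act on
\[
M=\prod_{i=1}^6\Pp\bigl(\Hom(\C^{w_i},\C^2)\bigr)
=(\Pp^3)^3\times(\Pp^1)^3
\]
through the target $\C^2$. We polarize $M$ by its anticanonical bundle
$\mathcal{O}(2w_1,\ldots,2w_6)$. The Hilbert-Mumford criterion says
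that $\phi=(\phi_1,\ldots,\phi_6)$ is semistable if and only if
\begin{equation}
\label{eqn:stable}
\sum_{i\,:\ \operatorname{im}\phi_i=\ell}w_i\ \leq\ \frac92
\qquad\text{for every line }\ell\subset\C^2 .
\end{equation}
Equality cannot occur, so every semistable point is stable. Let $M^s$
be the stable locus, and put $Z=M^s/G$.

\begin{theorem}
\label{thm:fano}
The quotient $Z$ is a smooth Fano variety of dimension nine, and
$E_1(Z)$ is transcendental.
\end{theorem}

\begin{lemma}
\label{lem:git}
The GIT quotient $X$ of $(\Pp^1)^6$ by $G$ with weights $(2,2,2,1,1,1)$
is the blow-up of $(\Pp^1)^3$ at $(0,0,0)$, $(1,1,1)$ and
$(\infty,\infty,\infty)$.
\end{lemma}

\begin{proof}
A configuration $(q_1,q_2,q_3,y_1,y_2,y_3)$ is stable when no point of
$\Pp^1$ carries weight five or more. Where the $q_i$ are distinct, we
normalize them to $0,1,\infty$. This identifies an open subset of $X$
with the complement of the three given points in $(\Pp^1)^3$.

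The locus $q_2=q_3$ lies in the open set where $q_1$ and the $y_j$
differ from both $q_2$ and $q_3$. There we put $q_1=0$, $q_3=\infty$
and $q_2=1/\epsilon$. This open set is the quotient of
\[
\bigl\{(\epsilon,y)\in\C\times(\C^3-\{0\})\ :\ \epsilon y_j\neq1
\text{ for all }j\bigr\}
\]
by the action $(\epsilon,y)\mapsto(\lambda^{-1}\epsilon,\lambda y)$ of
$\C^*$. The map $(\epsilon,y)\mapsto\epsilon y$ agrees with the
previous coordinates when $\epsilon\neq0$, and exhibits the quotient as
the blow-up of $(\C-\{1\})^3$ at the origin. By symmetry, the loci
$q_1=q_3$ and $q_1=q_2$ give the other two blow-ups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
If an element $g\neq1$ of $G$ fixes $\phi$, then the image of each
$\phi_i$ is an eigenline of $g$. There are at most two eigenlines and
the total weight is nine, so (\ref{eqn:stable}) fails. Thus $G$ acts
freely on $M^s$, and $Z$ is smooth and projective of dimension
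$12-3=9$. The adjoint representation of $G$ has trivial determinant, so
$-K_Z$ is the descent of the polarization $-K_M$. Hence $-K_Z$ is
ample.

Let the torus $S=(\C^*)^3$, with coordinates $s_1,s_2,s_3$, act by
scaling the second columns of $\phi_1,\phi_2,\phi_3$. The fixed locus
$M^S$ consists of eight copies of $(\Pp^1)^6$. They give eight disjoint
copies of the threefold $X$ of Lemma \ref{lem:git} inside $Z^S$. The
connected group $(\GL_2)^3$ acts on $Z$ and carries any of these copies
to any other. So they all induce the same map
$\iota:\Lambda_1(X)\to\Lambda_1(Z)$.

This map is injective. Indeed, by Kirwan surjectivity \cite{Ki},
$H^2(X,\Q)$ is spanned by the descents of the bundles $\mathcal{O}(2)$
on the six factors of $(\Pp^1)^6$. Each of these is the restriction of
the corresponding bundle on $Z$.

We claim that $Z^S$ has only finitely many other points. Let
$\phi\in M^s-M^S$ represent a fixed point. Since $G$ acts freely, there
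is a non-trivial homomorphism $g:S\to G$ with $\phi\,s=g(s)\phi$. After
moving $\phi$ in its $G$-orbit, we may assume that
$g(s)=\operatorname{diag}(1,\gamma(s))$ for a non-trivial character
$\gamma$. Each $\phi_i$ is then an eigenvector for the action
$\phi_i\mapsto g(s)^{-1}\phi_i\,s$. The characters of this action on
the matrix entries are
\[
1,\ s_i,\ \gamma^{-1},\ s_i\gamma^{-1}\quad(i\leq3),
\qquad\qquad 1,\ \gamma^{-1}\quad(i\geq4).
\]
They are distinct unless $i\leq 3$ and $\gamma=s_i^{\pm1}$, which
happens for at most one $i$. So at most one $\phi_i$ has more than one
non-zero entry, and that one is diagonal or antidiagonal. Such points
form finitely many orbits under the diagonal torus of $G$, as claimed.

By Properties \ref{proper}(2) and (3), $E_1(Z)$ is therefore
$(\iota_\sharp E_1(X))^8$ times a finite product of factors
$(1-t^\alpha)^{\pm1}$. If $E_1(Z)$ were algebraic, then $E_1(X)$ would
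be algebraic by Proposition \ref{prop:closure}(3). This contradicts
Theorem \ref{thm:lines}.
\end{proof}

\appendix
\section{Operations on algebraic series}
\label{app:A}

\begin{proof}[Proof of Proposition \ref{prop:closure}]
{\bf 1.}\quad We may assume that $f\neq0$ and, after multiplying by a
monomial, that the minimum of $k$ on the support of $f$ is zero. Let
$P\in\Q[\Lambda][y]$ be non-zero with $P(f)=0$. Write $P=\sum_iP_i$,
where the coefficients of $P_i$ involve only monomials $t^\alpha$ with
$k(\alpha)=i$. Let $i_0$ be the least index with $P_{i_0}\neq0$. Then
\[
0=P(f)|_{k=i_0}=P_{i_0}\bigl(f|_{k=0}\bigr),
\]
so the lowest slice of $f$ is algebraic. Subtracting it and repeating
the argument, we reach each slice in finitely many steps.

{\bf 2.}\quad The image of $\Psi$ is free, so we can write
$\Lambda=\ker\Psi\oplus\Psi(\Lambda)$. Let $q_1,\ldots,q_l$ be the
variables corresponding to a basis of the kernel. Since $\Psi$ is
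proper on $f$, the coefficient in $f$ of each monomial from
$\Psi(\Lambda)$ is a Laurent polynomial in the $q_i$. The push-forward
is obtained by setting the $q_i$ equal to $1$, and we do this one
variable at a time.

Let $P(f)=0$ with $P\neq0$. The admissible series form a domain, so we
may divide $P$ by the largest power of $q_1-1$ dividing all its
coefficients. Then $P|_{q_1=1}$ is non-zero, has degree at most
$\deg P$, and annihilates $f|_{q_1=1}$. The same argument applies to
the remaining variables.

{\bf 3.}\quad Identify $\Lambda$ with its image in $\Lambda'$, and let
$P\in\Q[\Lambda'][y]$ be non-zero with $P(f)=0$. Write
$P=\sum_\beta t^\beta P_\beta$, where $\beta$ runs over representatives
of distinct cosets of $\Lambda$ and $P_\beta\in\Q[\Lambda][y]$. The
series $t^\beta P_\beta(f)$ have disjoint supports, so each
$P_\beta(f)$ vanishes. At least one $P_\beta$ is non-zero.
\end{proof}

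\end{document}
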